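\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools,tikz-cd,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[equation]{Setup}
\newtheorem{defprop}[equation]{Definition-Proposition}
\newtheorem*{conventions}{Conventions}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Se}{\mathbb{S}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\operatorname{D}}
\newcommand{\dgD}{\mathbf{D}}
\newcommand{\Hom}{\operatorname{Hom}}
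\newcommand{\dgHom}{\mathbf{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Lot}{\otimes^{\mathbb{L}}}
\newcommand{\perf}{\mathrm{perf}}

\begin{document}

\title[$Q$-shaped derived categories over arbitrary ground rings]{$Q$-shaped derived categories and differential graded bimodules over arbitrary ground rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jasso identified the $Q$-shaped derived category of an algebra with a derived category of differential graded bimodules, assuming that the ground ring is hereditary, that the algebra is flat or finitely generated over it, and that $Q$ has a nilpotent pseudo-radical. We show that such a description holds whenever Holm and J{\o}rgensen's category is defined, and we extend it to all algebras over all commutative rings. A noetherian ground ring is regular if and only if the tensor product in the extended description can always be derived. We also determine which compact bimodules correspond to perfect objects. This disproves a conjecture of Holm and J{\o}rgensen and shows exactly when its conclusion holds.
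\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\kk$ be a commutative ring. We use the word \emph{shape} for a small $\kk$-category $Q$ that is Hom-finite, is locally bounded and has a Serre functor. Holm and J{\o}rgensen~\cite{HJ22}, building on~\cite{DSS17}, construct the $Q$-shaped derived category $\D_Q(A)$ of a $\kk$-algebra $A$ when $\kk$ is Gorenstein and $A$ has finite projective dimension over $\kk$. Extending a tilting theorem from~\cite{GHJS24}, Jasso~\cite[Thm.~1.1]{Jas25} obtained an equivalence
\[
\D_Q(A)\simeq\D(A\otimes\PP)
\]
for a differential graded (=dg) category $\PP$ that is independent of $A$. His theorem has three further hypotheses:
\begin{itemize}
\item $\kk$ is hereditary;
\item $Q$ has a nilpotent pseudo-radical (we say that $Q$ \emph{has stalks});
\item the $\kk$-module $A$ is flat or finitely generated.
\end{itemize}
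The later works that we know to use or reinterpret this equivalence, namely \cite{GJN26,Sla26a}, do so over a field.

We remove all three hypotheses. We also go beyond the range in which $\D_Q(A)$ is defined. A \emph{lattice} is a $Q$-module with finite support and finitely generated projective values. For any $\kk$, any $A$ and any set $G$ of lattices there is a triangulated category $\D_{Q,G}(A)$, in which a module vanishes precisely when its Tate cohomology with respect to $G$ does (Definition-Proposition~\ref{defprop}). It equals $\D_Q(A)$ if $\kk$ is noetherian of finite global dimension and $G$ consists of all lattices, or of the stalks.

\begin{theorem}\label{thm:main}
Let $\kk$ be a commutative ring and $Q$ a shape.
\begin{enumerate}
\item Suppose that $\kk$ is Gorenstein. There is a small dg category $\PP$, determined by $\kk$ and $Q$, with a dg enhanced equivalence
\[
\D_Q(A)\simeq\D(A\otimes\PP)
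\]
for every $\kk$-algebra $A$ of finite projective dimension over $\kk$. If $\kk$ has finite global dimension, then $A$ is arbitrary; if moreover $Q$ has stalks, then $\PP$ may be taken to be the dg category of complete resolutions of the stalks used in~\cite{Jas25}.
\item Let $\kk$ be arbitrary, let $G$ be a set of lattices, and let $\PP_G$ be the dg category of their complete resolutions. For every $\kk$-algebra $A$ there is a dg enhanced equivalence
\[
\D_{Q,G}(A)\simeq\D(A\otimes\PP_G).
\]
\end{enumerate}
\end{theorem}

The dg functor that induces these equivalences is Jasso's, and so is the commutative square~\eqref{eq:square} by which we analyse it. His argument needs flatness in order to tensor a certain quasi-isomorphism with $A$. We show that, for lattices, this quasi-isomorphism is a $\kk$-linear homotopy equivalence. In the Gorenstein case a Tor-independence argument serves instead.

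Section~\ref{sec:prelim} contains the preliminaries. In Section~\ref{sec:main} we prove Theorem~\ref{thm:main} and three further results. The first is derived invariance, proved in~\cite{Jas25} for flat algebras.

\begin{theorem*}[Theorem~\ref{thm:invariance}]
In both parts of Theorem~\ref{thm:main}, a $\kk$-linear derived equivalence between two algebras gives rise to an equivalence between their $Q$-shaped derived categories.
\end{theorem*}

The tensor products in Theorem~\ref{thm:main} are not derived. In part (1) this makes no difference (Proposition~\ref{prop:derived}), so that $\D_Q(A)$ is given by the Lurie tensor product proposed in~\cite[Rmk.~3.23]{Jas25}. One would like the same to be true in part (2). Over singular rings it is not.

\begin{theorem*}[Theorem~\ref{thm:regular}]
A noetherian ring $\kk$ is regular if and only if the canonical dg functor $A\Lot\PP_G\to A\otimes\PP_G$ is a quasi-equivalence for all $Q$, $G$ and $A$.
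\end{theorem*}

Finally, we ask whether the equivalence matches the perfect objects on both sides. For $\kk$ hereditary and $Q$ with stalks, Holm and J{\o}rgensen define a subcategory $\D_Q^\perf(A)$ of the category $\D_Q(A)^c$ of compact objects, and they conjecture that the two always agree~\cite[Sec.~1]{HJ24}. Slaftsos~\cite{Sla26b} recently proved this when $Q$ has no cycles and $A$ is artinian.

\begin{theorem*}[Theorem~\ref{thm:perfect} and Corollary~\ref{cor:conjecture}]
The equality $\D_Q^\perf(A)=\D_Q(A)^c$ holds if and only if the Cartan matrix of $Q$ acts injectively on $\bigoplus_{q\in Q}K_{-1}(A)$. It therefore holds if $Q$ has no cycles or if $A$ is artinian. It fails for $2$-periodic complexes over the nodal cubic.
\end{theorem*}

\begin{conventions}
Categories and functors are $\kk$-linear, modules are right modules, $\otimes=\otimes_\kk$, and $V^*=\Hom_\kk(V,\kk)$. We write $\dgHom$ for complexes of morphisms and $C^{\geq n}$, $C^{\leq n}$ for brutal truncations. For dg categories we follow~\cite{Kel94,Toe07}; in particular $\dgD(\mathcal A)$ is the dg enhancement of $\D(\mathcal A)$ by cofibrant modules. A dg enhanced equivalence is one induced by a zig-zag of quasi-equivalences of enhancements. \emph{Gorenstein} means noetherian of finite self-injective dimension. \emph{Regular} means noetherian with regular local rings.
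\end{conventions}

\section{Preliminaries}\label{sec:prelim}

\subsection{Shapes}

A \emph{shape} is a small $\kk$-category $Q$ with the following properties.
\begin{itemize}
\item Each $Q(p,q)$ is a finitely generated projective $\kk$-module.
\item For each $q$, only finitely many $p$ satisfy $Q(p,q)\neq0$ or $Q(q,p)\neq0$.
\item There are an autoequivalence $\Se$ and natural isomorphisms $Q(p,q)\cong Q(q,\Se p)^*$.
\end{itemize}
(The retraction property, also imposed in~\cite[Setup~2.5]{HJ22}, will not be needed.) We say that $Q$ \emph{has stalks} if it is equipped with a nilpotent ideal $\rr$ such that $\rr(p,q)=Q(p,q)$ for $p\neq q$ and the unit maps $\kk\to Q(q,q)/\rr(q,q)$ are bijective. This is the condition on $Q$ in~\cite[Setup~2.9]{HJ24}. Put $h_q=Q(-,q)$. The \emph{stalks} are the lattices $S_q=h_q/\rr(-,q)$, and $S_Q$ denotes the set of all of them.

We have $h_{\Se p}\cong Q(p,-)^*$. Hence, for a $\kk$-algebra $A$, an $A$-module $V$ and an $(A\otimes Q)$-module $M$, coinduction gives
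\begin{equation}\label{eq:serre}
\Hom_{A\otimes Q}(M,V\otimes h_{\Se p})\cong\Hom_A(M(p),V).
\end{equation}
For a $Q$-module $N$ we identify $\Hom_{A\otimes Q}(A\otimes N,M)$ with $\Hom_Q(N,M)$.

Suppose that $\kk$ is Gorenstein of dimension $d$. A finitely generated $\kk$-module $V$ is \emph{maximal Cohen--Macaulay} (=MCM) if $\Ext_\kk^{>0}(V,\kk)=0$. We use the following standard facts~\cite{Buc21,EJ00}.
\begin{itemize}
\item MCM modules are closed under kernels of epimorphisms, and $(-)^*$ is an exact duality on them.
\item The $d$-th syzygy of a finitely generated module is MCM.
\item An MCM module $V$ is an $n$-th syzygy for all $n$. Thus $\Tor^\kk_{>0}(A,V)=0$ if $A$ has finite flat dimension.
\item Injective modules have projective dimension at most $d$.
\end{itemize}
We call a $Q$-module \emph{MCM} if it has finite support and MCM values.

\begin{setup}\label{setup}
We fix a shape $Q$, a set $G$ of $Q$-modules and a $\kk$-algebra $A$, and we assume that one of the following holds.
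\begin{itemize}
\item[(L)] The members of $G$ are lattices; $\kk$ and $A$ are arbitrary.
\item[(M)] The ring $\kk$ is Gorenstein, the members of $G$ are MCM, and $A$ has finite projective dimension over $\kk$.
\end{itemize}
\end{setup}

\subsection{Complete resolutions}

Let $V$ be a $\kk$-module. A complex $C$ of $\kk$-modules is \emph{$V$-adapted} if $V\Lot C\to V\otimes C$ is a quasi-isomorphism.

\begin{lemma}\label{lem:tensor}
Let $C$ be a complex of $\kk$-modules.
\begin{enumerate}
\item If $N$ is a bounded complex and each $N\otimes C^i$ is acyclic, then $N\otimes C$ is acyclic.
\item If $V$ has finite flat dimension and $\Tor^\kk_{>0}(V,C^i)=0$ for all $i$, then $C$ is $V$-adapted. In particular, $V\otimes C$ is acyclic if $C$ is.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the double complex has acyclic rows and finitely many terms in each total degree. For (2), apply (1) to the cone of a finite flat resolution of $V$.
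\end{proof}

\begin{lemma}\label{lem:complete}
For $X\in G$ there is an acyclic complex $P_X$ of finitely generated projective $Q$-modules such that the modules $Z_X^i=\coker(P_X^{i-1}\to P_X^i)$ are lattices in case \textup{(L)} and MCM in case \textup{(M)}, and $Z_X^0=X$. It has the following properties for all $q\in Q$.
\begin{enumerate}
\item In case \textup{(L)}, the complexes $P_X(q)$ and $\dgHom_Q(P_X,h_q)$ are contractible.
\item For $V\in\{\kk,A\}$, the complexes $V\otimes P_X$ and $\dgHom_Q(P_X,V\otimes h_q)$ are acyclic.
\end{enumerate}
\end{lemma}
\begin{proof}
The module $X$ is a quotient of a finite sum of representables. The kernel has finite support by local boundedness, and it is again a lattice, respectively MCM. Iterating gives a projective resolution of $X$. Resolve the $Q^{\mathrm{op}}$-module $X^*$ in the same way and dualise. Since $Q(p,-)^*\cong h_{\Se p}$, this gives a coresolution of $X$ by finitely generated projectives. Splicing the two produces $P_X$.

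By~\eqref{eq:serre}, $\dgHom_Q(P_X,V\otimes h_{\Se p})\cong V\otimes P_X(p)^*$. In case (L), the complex $P_X(p)$ is spliced from split exact sequences, which proves (1) and (2). In case (M), it is spliced from exact sequences of MCM modules. Thus $P_X(p)$ and $P_X(p)^*$ are acyclic complexes of projectives, and Lemma~\ref{lem:tensor}(2) applies.
\end{proof}

By (2), $P_X$ is totally acyclic, and hence unique up to homotopy equivalence. We let $\PP_G$ and $\PP_{G,A}$ be the dg categories with set of objects $G$ and
\[
\PP_G(X,Y)=\dgHom_Q(P_X,P_Y),\qquad
\PP_{G,A}(X,Y)=\dgHom_{A\otimes Q}(A\otimes P_X,A\otimes P_Y).
\]

\subsection{$Q$-shaped derived categories}

The following construction is a standard use of cotorsion pairs; compare~\cite[Thm.~3.4]{SV26} and~\cite[Thm.~A]{Sla26b}. We include the short proof.

\begin{defprop}\label{defprop}
Let $\E_G$ be the class of $(A\otimes Q)$-modules $M$ such that $\dgHom_Q(P_X,M)$ is acyclic for all $X\in G$. Put
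\[
\C_G=\{M\mid\Ext^1_{A\otimes Q}(M,\E_G)=0\}.
\]
Then $\C_G$ is a Frobenius exact category with coproducts, and its projective-injective objects are the projective modules. We denote its stable category by $\D_{Q,G}(A)$. The objects $A\otimes X$, $X\in G$, are compact generators of $\D_{Q,G}(A)$.
\end{defprop}
\begin{proof}
The class $\E_G$ is closed under coproducts and summands and has the two-out-of-three property for short exact sequences. By Lemma~\ref{lem:complete}(2) it contains the projectives. As $A\otimes P_X$ is acyclic, $M$ lies in $\E_G$ if and only if $\Ext^1_{A\otimes Q}(A\otimes Z_X^i,M)=0$ for all $X$ and $i$. So $A\otimes Z_X^i\in\C_G$, and $\E_G$ contains the injectives. Dimension shifting now gives $\Ext^2(\C_G,\E_G)=0$. Therefore $\C_G$, which is closed under extensions, coproducts and summands, is also closed under syzygies.

Let $M\in\C_G\cap\E_G$. The kernel of an epimorphism from a projective onto $M$ lies in $\E_G$, so the epimorphism splits and $M$ is projective. By the Eklof--Trlifaj Theorem~\cite{ET01,SS11}, every module $M$ fits into an exact sequence $0\to M\to E\to C\to0$ with $E\in\E_G$ and $C\in\C_G$. If $M\in\C_G$, then $E\in\C_G\cap\E_G$ is projective. Projective modules lie in $\E_G$ and so are injective in $\C_G$. This proves that $\C_G$ is Frobenius, with the stated projective-injectives.

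In the stable category $A\otimes Z_X^i\cong\Sigma^i(A\otimes X)$. A morphism from $A\otimes Z_X^i$ to $M\in\C_G$ factors through a projective if and only if it extends to $A\otimes P_X^{i+1}$. Hence
\[
\underline{\Hom}(\Sigma^i(A\otimes X),M)\cong\operatorname{H}^{-i}\dgHom_Q(P_X,M).
\]
The right-hand side commutes with coproducts. If it vanishes for all $X$ and $i$, then $M\in\C_G\cap\E_G$ is projective.
\end{proof}

As in~\cite{Jas25}, we enhance $\D_{Q,G}(A)$ by the dg category $\dgD_{Q,G}(A)$ of complexes of projective modules that are acyclic in $\C_G$. Keller's theorem~\cite[Sec.~4.3]{Kel94} identifies a compactly generated stable category of a Frobenius category with coproducts with the derived category of the complete resolutions of its generators. In our situation it gives a dg enhanced equivalence
\begin{equation}\label{eq:keller}
\D_{Q,G}(A)\simeq\D(\PP_{G,A}).
\end{equation}

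Let $\kk$ be Gorenstein and $A$ of finite projective dimension over $\kk$. Let $\E$ be the class of $(A\otimes Q)$-modules whose underlying $Q$-module has finite projective dimension. The category $\D_Q(A)$ is the stable category of $\{M\mid\Ext^1(M,\E)=0\}$; see~\cite[Def.~4.1, Thm.~6.5]{HJ22}.

\begin{proposition}\label{prop:comparison}
Under these assumptions, $\E_G=\E$, and hence $\D_{Q,G}(A)=\D_Q(A)$, in each of the following cases:
\begin{enumerate}
\item $G$ contains a copy of every MCM $Q$-module;
\item $\kk$ has finite global dimension, $Q$ has stalks, and $G=S_Q$.
\end{enumerate}
\end{proposition}
\begin{proof}
Both classes are defined in terms of underlying $Q$-modules, so we may take $A=\kk$. Two-out-of-three gives $\E\subseteq\E_G$. Conversely, let $M\in\E_G$, so that $\Ext_Q^{>0}(X,M)=0$ for $X\in G$. Put $d=\dim\kk$.

We claim that $\Ext_Q^{d+1}(N,M)=0$ for each quotient $N$ of a representable module. In case (1), $N$ has a $d$-th syzygy that is MCM. In case (2), the powers of $\rr$ show that $N$ is a finite iterated extension of modules $V\otimes S_p$ with $V$ finitely generated. Each of these has a resolution of length at most $d$ by summands of finite sums of copies of $S_p$. This proves the claim.

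By Baer's criterion, $M$ has injective dimension at most $d$. It remains to recall from~\cite{DSS17} why an injective $Q$-module has finite projective dimension. By~\eqref{eq:serre} it is a summand of a product $\prod_pI_p\otimes h_{\Se p}$ with each $I_p$ injective over $\kk$. By local boundedness this product is a coproduct, and each term has projective dimension at most $d$.
\end{proof}

\begin{example}
(1) Let $Q$ be the shape whose modules are cochain complexes, and let $G=S_Q$. Then $\E_G$ is the class of acyclic complexes, so $\D_{Q,G}(A)=\D(A)$ for every $\kk$ and $A$.

(2) The integral group ring of a non-trivial finite group is a shape over $\ZZ$. It has no non-zero nilpotent ideal, and so it does not have stalks. Theorem~\ref{thm:main}(1) nevertheless applies to it, for every ring $A$.
\end{example}

\section{Main results}\label{sec:main}

\subsection{The proof of Theorem~\ref{thm:main}}

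We work in Setup~\ref{setup}. The first lemma is a form of the balance of Tate cohomology. It differs from the corresponding lemma in~\cite[Sec.~2.3]{Jas25} in that $U$ need not consist of projectives, and this freedom is what we exploit.

\begin{lemma}\label{lem:balance}
Let $U$ and $W$ be complexes of $Q$-modules, with $W$ acyclic, and put $Y=\coker(W^{-1}\to W^0)$. Suppose that $\dgHom_Q(U^i,W)$ and $\dgHom_Q(U,W^i)$ are acyclic for all $i$. Then $\dgHom_Q(U,W)\to\dgHom_Q(U,Y)$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Factor $W\to Y$ as $W\to W^{\leq0}\to Y$. The first map is degreewise split surjective with kernel $N_+=W^{\geq1}$. The second has cone $N_-=(\cdots\to W^{-1}\to W^0\to Y\to0)$. It suffices to show that $\dgHom_Q(U,N_\pm)$ is acyclic. The hypotheses are stable under shifting $U$, so we only need to find, for a cochain map $f\colon U\to N_\pm$, morphisms $s^j\colon U^j\to N_\pm^{j-1}$ with $f^j=ds^j+s^{j+1}d$.

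For $N_+$, put $s^j=0$ for $j\leq1$ and proceed upwards. Once $s^j$ is constructed, $(f^j-ds^j)d=0$. Acyclicity of $\dgHom_Q(U,W^j)$ then provides $s^{j+1}$.

For $N_-$, note that $Y\cong\ker(W^1\to W^2)$. Hence $\dgHom_Q(U^j,N_-)$ is a good truncation of $\dgHom_Q(U^j,W)$ and is acyclic. Put $s^j=0$ for $j\gg0$ and proceed downwards. Once $s^{j+1}$ is constructed, $d(f^j-s^{j+1}d)=0$, and this provides $s^j$.
\end{proof}

For $X,Y\in G$ and $V\in\{\kk,A\}$, the projection $P_Y\to Y$ induces a morphism
\[
\psi_V\colon\dgHom_Q(P_X,V\otimes P_Y)\longrightarrow\dgHom_Q(P_X,V\otimes Y).
\]

\begin{proposition}\label{prop:psi}
The following statements hold.
\begin{enumerate}
\item The morphisms $\psi_\kk$ and $\psi_A$ are quasi-isomorphisms.
\item In case \textup{(L)}, $\psi_\kk$ is a homotopy equivalence of complexes of $\kk$-modules.
\item The complex $\PP_G(X,Y)$ is homotopy equivalent to a complex of flat $\kk$-modules, and $A\otimes\psi_\kk$ is a quasi-isomorphism.
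\end{enumerate}
\end{proposition}
\begin{proof}
(1) Apply Lemma~\ref{lem:balance} to $U=P_X$ and $W=V\otimes P_Y$. Its hypotheses hold by Lemma~\ref{lem:complete}(2).

(2) Let $V$ be any $\kk$-module, and put $U=V\otimes P_X$ and $W=P_Y$. Then
\begin{align*}
\dgHom_Q(U^i,W)&\cong\dgHom_\kk(V,\dgHom_Q(P_X^i,P_Y)),\\
\dgHom_Q(U,W^i)&\cong\dgHom_\kk(V,\dgHom_Q(P_X,P_Y^i)).
\end{align*}
The inner complexes on the right are contractible by Lemma~\ref{lem:complete}(1), so Lemma~\ref{lem:balance} applies. Since $\Hom_\kk(V,-)$ preserves products, its conclusion is that $\dgHom_\kk(V,\psi_\kk)$ is a quasi-isomorphism. Thus the cone $C$ of $\psi_\kk$ stays acyclic under $\Hom_\kk(V,-)$ for every $V$. Taking for $V$ the modules of cocycles of $C$ shows that $C$ is contractible.

(3) Each component of $\dgHom_Q(P_X,Y)$ is a summand of a finite sum of values of $Y$. In case (L) it is therefore projective, and both claims follow from (2). In case (M) it is MCM. The components of $\PP_G(X,Y)$ are products of projective modules, and so they are flat because $\kk$ is noetherian. Hence the cone of $\psi_\kk$ is an acyclic complex of modules on which $\Tor^\kk_{>0}(A,-)$ vanishes. Now use Lemma~\ref{lem:tensor}(2).
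\end{proof}

\begin{theorem}\label{thm:general}
In Setup~\ref{setup}, the dg functor
\[
\varphi\colon A\otimes\PP_G\longrightarrow\PP_{G,A},\qquad\varphi(a\otimes f)(b\otimes x)=ab\otimes f(x),
\]
which is the identity on objects, is a quasi-isomorphism. Consequently, there is a dg enhanced equivalence $\D_{Q,G}(A)\simeq\D(A\otimes\PP_G)$.
\end{theorem}
\begin{proof}
The formula is compatible with compositions, identities and differentials; no signs occur since $A$ lies in degree $0$. Identify $\PP_{G,A}(X,Y)$ with $\dgHom_Q(P_X,A\otimes P_Y)$, so that $\varphi(a\otimes f)$ becomes $x\mapsto a\otimes f(x)$. The same formula defines the bottom map of a commutative square
\begin{equation}\label{eq:square}
\begin{tikzcd}
A\otimes\dgHom_Q(P_X,P_Y)\rar{\varphi}\dar[swap]{A\otimes\psi_\kk}&\dgHom_Q(P_X,A\otimes P_Y)\dar{\psi_A}\\
A\otimes\dgHom_Q(P_X,Y)\rar&\dgHom_Q(P_X,A\otimes Y).
\end{tikzcd}
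\end{equation}
The bottom map is an isomorphism, because in each degree it involves a single finitely generated projective module $P_X^i$. The vertical maps are quasi-isomorphisms by Proposition~\ref{prop:psi}. Hence so is $\varphi$, and the equivalence follows from~\eqref{eq:keller}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (2) is case (L) of Theorem~\ref{thm:general}. For part (1), use case (M) with $G$ as in Proposition~\ref{prop:comparison}, and put $\PP=\PP_G$. Such a set $G$ exists because MCM $Q$-modules are finitely generated.
\end{proof}

\subsection{Consequences of Theorem~\ref{thm:main}}

\begin{theorem}[Derived invariance]\label{thm:invariance}
Suppose that $(Q,G,A_1)$ and $(Q,G,A_2)$ are as in Setup~\ref{setup} and that there is a $\kk$-linear triangle equivalence $\D(A_2)\simeq\D(A_1)$. Then there is a dg enhanced equivalence $\D_{Q,G}(A_1)\simeq\D_{Q,G}(A_2)$.
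\end{theorem}
\begin{proof}
We adapt Rickard's argument for tensor products of tilting complexes~\cite[Thm.~2.1]{Ric91}, with boundedness taking the place of flatness. The image of $A_2$ is represented by a bounded complex $T$ of finitely generated projective $A_1$-modules whose thick closure contains $A_1$. The dg algebra $B=\dgHom_{A_1}(T,T)$ is bounded, and there are quasi-isomorphisms of dg $\kk$-algebras $B\leftarrow\tau^{\leq0}B\to A_2$. Their cones are bounded and acyclic. By Proposition~\ref{prop:psi}(3) and Lemma~\ref{lem:tensor}(1), they remain quasi-isomorphisms after tensoring with $\PP_G$. Thus $\D(B\otimes\PP_G)\simeq\D(A_2\otimes\PP_G)$.

The dg $(A_1\otimes\PP_G)$-modules $T_X=T\otimes\PP_G(-,X)$, $X\in G$, are finite iterated cones of shifted summands of finite sums of representables. So they are cofibrant and compact. They generate, because $A_1$ lies in the thick closure of $T$. The natural map $B\otimes\PP_G(X,Y)\to\dgHom(T_X,T_Y)$ is bijective: on underlying graded modules this reduces by additivity to $T=A_1$, where it is the Yoneda Lemma. By Keller's Morita theorem~\cite{Kel94}, $\D(A_1\otimes\PP_G)\simeq\D(B\otimes\PP_G)$. All these equivalences are dg enhanced, and Theorem~\ref{thm:general} completes the proof.
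\end{proof}

Recall that $A\Lot\PP_G$ is the tensor product of $A$ with a cofibrant replacement of $\PP_G$. The replacement can be chosen with the same objects, and its complexes of morphisms are cofibrant~\cite[Prop.~2.3]{Toe07}. So $A\Lot\PP_G\to A\otimes\PP_G$ is a quasi-equivalence if and only if all the complexes $\PP_G(X,Y)$ are $A$-adapted.

\begin{proposition}\label{prop:derived}
In Setup~\ref{setup}, suppose that $A$ has finite flat dimension over $\kk$, as it does in case \textup{(M)}, or that $\kk$ is regular. Then $A\Lot\PP_G\to A\otimes\PP_G$ is a quasi-equivalence.
\end{proposition}
\begin{proof}
Being adapted is invariant under homotopy equivalence and can be checked after localising at the maximal ideals of $\kk$. In both cases $A$ then has finite flat dimension. Apply Proposition~\ref{prop:psi}(3) and Lemma~\ref{lem:tensor}(2).
\end{proof}

\begin{corollary}[Change of generators and of shape]\label{cor:shape}
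Under the hypotheses of Proposition~\ref{prop:derived}, let $\mathcal B$ be any small dg category such that $\dgD(\mathcal B)$ and $\dgD_{Q,G}(\kk)$ are quasi-equivalent. Then there is a dg enhanced equivalence $\D_{Q,G}(A)\simeq\D(A\Lot\mathcal B)$. In particular, $\dgD_{Q,G}(A)$ depends only on $A$ and on the quasi-equivalence class of $\dgD_{Q,G}(\kk)$.
\end{corollary}
\begin{proof}
Up to quasi-equivalence, $\dgD(A\Lot\mathcal B)$ depends only on $A$ and $\dgD(\mathcal B)$; see~\cite[Cor.~7.6]{Toe07} and~\cite[Sec.~2.2.3]{Jas25}. Combine this with Theorem~\ref{thm:general} and Proposition~\ref{prop:derived}.
\end{proof}

\begin{example}
Unlike Theorem~\ref{thm:invariance}, Corollary~\ref{cor:shape} needs its extra hypothesis. Let $F$ be a field of characteristic $2$, and put $\kk=F[\epsilon]/(\epsilon^2)$ and $Q=\kk[\partial]/(\partial^2)$. Let $G$ consist of $X=Q/(\partial)$ and $Y=Q/(\partial+\epsilon)$. Both $\dgHom_Q(P_X,Y)$ and $\dgHom_Q(P_Y,X)$ are the acyclic complex $\cdots\xrightarrow{\epsilon}\kk\xrightarrow{\epsilon}\kk\xrightarrow{\epsilon}\cdots$. The automorphism $\partial\mapsto\partial+\epsilon$ exchanges $X$ and $Y$. Hence $\PP_G$ is quasi-isomorphic to $\PP_{S_{Q'}}$, where $Q'$ is the disjoint union of two copies of $Q$. So $\dgD_{Q,G}(\kk)$ and $\dgD_{Q',S_{Q'}}(\kk)$ are quasi-equivalent. However, $F\otimes X=F\otimes Y$, and therefore
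\[
\D_{Q,G}(F)\simeq\Mod(F),\qquad\D_{Q',S_{Q'}}(F)\simeq\Mod(F)\times\Mod(F).
\]
\end{example}

\subsection{The derived tensor product over a singular ring}

It is known that a noetherian ring is regular if and only if all complexes of projectives over it are homotopically projective~\cite{II09}; see~\cite{BBIKP23} for uses of this fact in the study of lattices. We show that the Tate complexes of stalks already detect regularity.

\begin{theorem}\label{thm:regular}
For a commutative noetherian ring $\kk$ the following are equivalent.
\begin{enumerate}
\item The ring $\kk$ is regular.
\item The dg functor $A\Lot\PP_G\to A\otimes\PP_G$ is a quasi-equivalence for every shape $Q$, every set $G$ of lattices and every $\kk$-algebra $A$.
\item The same holds whenever $Q$ has stalks and two objects, $G=S_Q$, and $A$ is a residue field of $\kk$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:derived}, only (3)$\Rightarrow$(1) needs proof. Let $\pp$ be a prime such that $\kk_\pp$ is not regular, and let $\kappa$ be its residue field. We write `adapted' for `$\kappa$-adapted'. This property passes to homotopy retracts and can be checked over $\kk_\pp$. Bounded above complexes of projectives are adapted. Hence a complex $C$ of projectives is adapted if and only if $C^{\geq n}$ is, for any given $n$.

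\emph{Step 1: a periodic complex that is not adapted.} Let $(K,d)$ be the Koszul complex on elements $x_1,\dots,x_e\in\pp$ that minimally generate $\pp\kk_\pp$. Since $\kk_\pp$ is not regular, there is a cycle $z\in K_1$ with non-zero class in $\operatorname{H}_1(K)_\pp$. Let $Y$ be the free $\kk$-module underlying $K$, and put $\partial_Y(a)=da+za$. Then $\partial_Y^2=0$. We claim that the complex
\[
C=(0\to Y^*\xrightarrow{\partial_Y^*}Y^*\xrightarrow{\partial_Y^*}Y^*\to\cdots),
\]
which begins in degree $0$, is not adapted.

For the proof of the claim we replace $\kk$ by $\kk_\pp$. Adjoin to $K$ a divided power variable $t$ of homological degree $2$ that kills $z$:
\[
L=\bigoplus_{j\geq0}Kt^{(j)},\qquad d(at^{(j)})=(da)t^{(j)}+(za)t^{(j-1)}.
\]
For $n\geq e$, the module $L_n$ is the sum of the $K_i$ with $i\equiv n\pmod 2$. Hence in high degrees $C$ is isomorphic to $L^*\oplus L^*[1]$, and it suffices to show that $L^*$ is not adapted.

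The class of $z$ belongs to a basis of the $\kappa$-vector space $\operatorname{H}_1(K)$. So the acyclic closure $\varepsilon\colon F\to\kappa$ can be built from $L$ by adjoining further variables, and the inclusion $\iota\colon L\to F$ is degreewise split. By the theorem of Gulliksen and Schoeller~\cite[Thm.~6.3.5]{Avr98}, $F$ is a minimal free resolution of $\kappa$. Thus $F\otimes\kappa$ and $L\otimes\kappa$ have zero differential, and $\iota\otimes\kappa$ is non-zero in every even degree $\geq0$.

Suppose that $L^*$ is adapted. Then $L^*\otimes F\to L^*\otimes\kappa=\dgHom_\kk(L,\kappa)$ is a quasi-isomorphism, so $\varepsilon\iota$ lifts to a $0$-cocycle of $L^*\otimes F$. Such a cocycle is a chain map $g\colon L\to F$ with only finitely many non-zero components. As $\varepsilon g=\varepsilon\iota$, the maps $g$ and $\iota$ are homotopic. By minimality $g\otimes\kappa=\iota\otimes\kappa$, a contradiction.

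\emph{Step 2: realising $C$ by stalks.} Let $\Gamma$ be the $\kk$-category with objects $1,2$ and
\[
\Gamma(1,1)=\kk[\partial]/(\partial^2),\quad\Gamma(1,2)=Y,\quad\Gamma(2,1)=0,\quad\Gamma(2,2)=\kk,
\]
where $\partial$ acts on $Y$ by $\partial_Y$. Let $S_i$ be the $\Gamma$-module with value $\kk$ at $i$ and $0$ at the other object, on which $\partial$ acts by zero. Then $S_2$ has the projective resolution
\[
R=(\cdots\to Y\otimes\Gamma(-,1)\to Y\otimes\Gamma(-,1)\to\Gamma(-,2)).
\]
Here the last map is composition, and the preceding ones are alternately $\partial_Y\otimes1-1\otimes\partial$ and $\partial_Y\otimes1+1\otimes\partial$. So $\dgHom_\Gamma(R,S_1)\cong C[-1]$ is not adapted.

\emph{Step 3: passing to a shape.} Let $Q$ be the trivial extension of $\Gamma$, with $Q(p,q)=\Gamma(p,q)\oplus\Gamma(q,p)^*$. It is a shape whose Serre functor is the identity. The ideal generated by $\partial$, $Y$ and the summands $\Gamma(q,p)^*$ is nilpotent and endows $Q$ with the stalks $S_1,S_2$. There are functors $\Gamma\to Q\to\Gamma$ with composite the identity, and we restrict modules along them.

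Put $P=P_{S_2}$. The identity of $S_2$ lifts to a $\Gamma$-linear map $\alpha\colon R\to P^{\leq0}$ and to a $Q$-linear map $\beta\colon P^{\leq0}\to R$. The composite $\beta\alpha$ is $\Gamma$-linearly homotopic to the identity. Therefore $\dgHom_\Gamma(R,S_1)$ is a homotopy retract of $\dgHom_Q(P,S_1)^{\geq0}$, and so $\dgHom_Q(P,S_1)$ is not adapted. By Proposition~\ref{prop:psi}(2), neither is $\PP_{S_Q}(S_2,S_1)$. Thus (3) fails for $A=\kappa$.
\end{proof}

\subsection{Perfect objects}

In this subsection $\kk$ is a non-zero hereditary noetherian ring, $Q$ has stalks, and $A$ is arbitrary, as in~\cite[Setup~2.9]{HJ24}. Write $\C=\C_{S_Q}$. Let $\F\subseteq\C$ consist of the modules with finite support whose values are finitely generated projective $A$-modules. By definition~\cite[Def.~5.3]{HJ24}, $\D_Q^\perf(A)$ is the essential image of $\F$ in $\D_Q(A)$. It is a triangulated subcategory of $\D_Q(A)^c$ by~\cite[Thm.~C]{HJ24}. It is dense, since it contains the compact generators $A\otimes S_q$.

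The \emph{Cartan map}
\[
c\colon\bigoplus_{q\in Q}K_{-1}(A)\longrightarrow\bigoplus_{p\in Q}K_{-1}(A)
\]
has as its $(p,q)$-entry the map induced by the endofunctor $-\otimes Q(p,q)$ of $\proj(A)$. If $Q(p,q)$ is free, this entry is multiplication by its rank.

\begin{theorem}\label{thm:perfect}
There is an exact sequence
\[
0\to K_0(\D_Q^\perf(A))\to K_0\big(\D(A\otimes\PP_{S_Q})^c\big)\xrightarrow{\ \delta\ }\bigoplus_{q\in Q}K_{-1}(A)\xrightarrow{\ c\ }\bigoplus_{p\in Q}K_{-1}(A).
\]
Under the equivalence of Theorem~\ref{thm:main}, a compact dg bimodule $M$ corresponds to a perfect object if and only if $\delta[M]=0$. In particular, $\D_Q^\perf(A)=\D_Q(A)^c$ if and only if $c$ is injective.
\end{theorem}

The role of $K_{-1}$ as an obstruction to idempotent completeness is due to Schlichting~\cite{Sch06} and is familiar from singularity categories~\cite[Sec.~4]{Orl11}. Our task is to compute the obstruction. We use the following results.
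\begin{itemize}
\item[(K1)] \cite{Sch06} The functor $K_{-1}$ on small exact categories commutes with filtered unions and is additive on short exact sequences of exact functors. On $\proj(R)$ it agrees with Bass's group $K_{-1}(R)$.
\item[(K2)] Let $\F$ be a small idempotent complete Frobenius category with projectives $\F_0$, and let $\mathcal T$ be the idempotent completion of $\underline\F$. There is an exact sequence
\[
K_0(\F)\to K_0(\mathcal T)\to K_{-1}(\F_0)\to K_{-1}(\F).
\]
This is the localisation sequence~\cite[Thm.~1]{Sch06} for the equivalence $\D^b(\F)/\operatorname{K}^b(\F_0)\simeq\underline\F$ of~\cite{KV87}; the category $\D^b(\F)$ is idempotent complete by~\cite{BS01}.
\item[(K3)] \cite[Ch.~XII]{Bas68} On rings, $K_{-1}$ is invariant under quotients by nilpotent ideals, vanishes on noetherian rings of finite global dimension, and continues the Mayer--Vietoris sequence of a Milnor square.
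\item[(K4)] \cite[Sec.~2]{Tho97} For a dense strictly full triangulated subcategory $\mathcal S$ of an essentially small triangulated category $\mathcal T$, the map $K_0(\mathcal S)\to K_0(\mathcal T)$ is injective. An object lies in $\mathcal S$ if and only if its class lies in the image.
\end{itemize}

\begin{lemma}\label{lem:frobenius}
The category $\F$ is an idempotent complete Frobenius category with projectives $\F_0=\proj(A\otimes Q)$, and $\underline\F\simeq\D_Q^\perf(A)$.
\end{lemma}
\begin{proof}
The class $\F$ contains $\F_0$ and is closed under extensions and summands. Each $M\in\F$ is finitely generated, and the kernel of an epimorphism from an object of $\F_0$ onto $M$ lies in $\F$.

By~\eqref{eq:serre} there is an objectwise split monomorphism $M\to I=\bigoplus_pM(p)\otimes h_{\Se p}$, and $I\in\F_0$. Its cokernel $N$ has finite support and finitely generated projective values. To see that $N\in\C$, we must extend any morphism $u\colon M\to E$ with $E\in\E$ to $I$. The syzygies of $E$ lie in $\E$, so $u$ factors through a coproduct of modules $A\otimes h_q$, and hence through a finite one. A morphism from $M$ to $A\otimes h_q$ extends to $I$ by~\eqref{eq:serre} and the objectwise splitting. Hence $N\in\F$, and $\F$ is Frobenius with projectives $\F_0$.

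A morphism in $\F$ that factors through a projective module factors through a finitely generated one. So $\underline\F\to\underline\C$ is fully faithful.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perfect}]
By Lemma~\ref{lem:frobenius} and Theorem~\ref{thm:main}, the idempotent completion of $\underline\F$ is $\D_Q(A)^c\simeq\D(A\otimes\PP_{S_Q})^c$. In view of (K2) and (K4), it remains to identify the kernel of $\iota\colon K_{-1}(\F_0)\to K_{-1}(\F)$ with that of $c$.

The exact functors $V\mapsto V\otimes h_q$, $V\mapsto V\otimes S_q$ and $M\mapsto M(p)$ induce maps
\begin{gather*}
f\colon\bigoplus_qK_{-1}(A)\to K_{-1}(\F_0),\qquad
s\colon\bigoplus_qK_{-1}(A)\to K_{-1}(\F),\\
e\colon K_{-1}(\F)\to\prod_pK_{-1}(A).
\end{gather*}
By construction $e\iota f=c$, and $es$ is the inclusion of the sum in the product. In particular, $e$ is injective on the image of $s$.

The map $f$ is bijective. Indeed, for a finite set $J$ of objects, the ring $R_J=\bigoplus_{p,q\in J}A\otimes Q(p,q)$ is a split extension of $A^J$ by a nilpotent ideal. So $A^J\to R_J$ induces an isomorphism on $K_{-1}$ by (K3). Since $\F_0$ is the filtered union of the categories $\proj(R_J)$, the claim follows from (K1).

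Next, the image of $\iota f$ lies in the image of $s$. To see this, let $X_i\subseteq h_q$ be the submodule of elements annihilated by $\rr^i$. These form a finite filtration from $0$ to $h_q$. Composing with finitely many generators of $\bigoplus_{p'}\rr^i(p',p)$ embeds $(h_q/X_i)(p)$ in a finitely generated projective $\kk$-module. As $\kk$ is hereditary and noetherian, $X_{i+1}/X_i$ is a lattice. It is annihilated by $\rr$, so it is a finite sum of modules $W\otimes S_p$ with $W\in\proj(\kk)$. Thus the functors $V\mapsto V\otimes X_i$ take $\proj(A)$ to $\F$ and filter the functor $V\mapsto V\otimes h_q$. The subquotients are sums of functors $V\mapsto(V\otimes W)\otimes S_p$. Additivity (K1) gives the assertion.

We conclude that $\ker(\iota f)=\ker(e\iota f)=\ker c$.
\end{proof}

\begin{corollary}\label{cor:conjecture}
Consider the equality $\D_Q^\perf(A)=\D_Q(A)^c$ conjectured in~\cite{HJ24}.
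\begin{enumerate}
\item It holds for every $A$ if $Q$ has no cycles, that is, no closed chains of non-zero morphisms in $\rr$.
\item It holds for every $Q$ if $K_{-1}(A)=0$, for example if $A$ is artinian or is noetherian of finite global dimension.
\item It fails if $Q$ is the shape of $2$-periodic complexes and $A=\kk[x,y]/(y^2-xy-x^3)$.
\item Let $\kk$ be a field. The equality holds for all $A$ if and only if, for every prime $\ell$, the Cartan matrix $(\dim Q(p,q))_{p,q}$ acts injectively on $\bigoplus_q\ZZ/\ell$. For finite $Q$ this means that its determinant is $\pm1$. Otherwise the equality fails for a finitely generated commutative algebra $A$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) The condition $Q(p,q)\neq0$ generates a partial order on the objects, and $Q(q,q)=\kk$. If $q$ is maximal in the support of $v\neq0$, then $c(v)_q=v_q\neq0$.

(2) This is immediate from Theorem~\ref{thm:perfect} and (K3).

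(3) For a commutative noetherian $\kk$-algebra $B$ of finite global dimension, put
\[
N(B)=\{g\in B[t]\mid g(0)=g(1)\}=B[t]\times_{B\times B}B.
\]
Since $K_0(B[t])=K_0(B)$, the Mayer--Vietoris sequence identifies $K_{-1}(N(B))$ with the cokernel of the diagonal $K_0(B)\to K_0(B)^2$, that is, with $K_0(B)$. The given algebra is $N(\kk)$, via $x=t(t-1)$ and $y=t^2(t-1)$. So $K_{-1}(A)\cong K_0(\kk)\neq0$, and $c=\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$ is not injective.

(4) Consider the class of abelian groups $M$ such that the Cartan matrix acts injectively on $\bigoplus_qM$. It is closed under subgroups, extensions and directed unions. If it contains every $\ZZ/\ell$, then it contains $\ZZ$, and hence all abelian groups. This proves sufficiency.

For necessity it suffices to find, for each prime $\ell$, an algebra whose $K_{-1}$ has an element of order $\ell$. Let $B$ be the coordinate ring of the complement in $\mathbb P^2_\kk$ of the integral curve $x^\ell=y^{\ell-1}z$. Put $h=1-[\mathcal O(-1)]\in K_0(\mathbb P^2_\kk)$, so that $h^3=0$. The class $1-(1-h)^\ell$ of the curve and the class $h^2$ of its rational point $(0:1:0)$ both vanish in $K_0(B)$. Hence $\ell h=0$ in $K_0(B)$. On the other hand $h\neq0$ there, because its determinant generates $\operatorname{Pic}(B)\cong\ZZ/\ell$. Now take $A=N(B)=B\otimes N(\kk)$.
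\end{proof}

\end{document}
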